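\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}
\newcommand{\contr}{\mathbin{\lrcorner}}
\newcommand{\cc}{\mathbin{{\ast}{\lrcorner}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Cinf}{{\mathscr C}^\infty}
\let\ov\overline
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Adot}{\dot{\mathscr A}}
\newcommand{\tent}{\mathcal T}
\newcommand{\norm}[1]{\Vert #1\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Tent spaces, Hardy spaces, and potential maps]{Short proofs for tent spaces, Hardy spaces, and potential maps on domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

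\begin{document}

\begin{abstract}
Suppose that a function in the tent space $\tent^p$, where $0<p\leq1$, is supported in a tent over an open set $\Omega\subset\R^n$. Costabel, McIntosh and Taggart showed that it is a sum of atoms which stay away from the boundary of $\Omega$. We prove this from the definitions, using a greedy choice of points in the support of the function and Tonelli's theorem. No maximal function, Whitney covering or partition of unity is needed. We also shorten the proofs of their two results for special Lipschitz domains. The properties of their potential map are derived from one identity and one decay estimate. In the atomic characterisation of Hardy spaces of exact forms, a translation of the kernels makes each tent space atom yield a single atom in the interior of the domain.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Many constructions in analysis on a domain $\Omega\subset\R^n$ have to respect supports. If a closed form $u$ is supported in $\ov\Omega$, can one solve $dv=u$ with $v$ supported in $\ov\Omega$ and one degree smoother than $u$? If $u$ lies in a Hardy space, is it a sum of exact atoms placed well inside $\Omega$? For bounded domains, the first question is treated by the integral operators of M.~E.~Bogovski\u{\i} \cite{B79} and their extensions to forms (see \cite{CM10}). The second was studied by D.-C.~Chang, S.~Krantz and E.~Stein \cite{CKS93} for functions, and by Z.~Lou and A.~McIntosh \cite{LM04} for forms in $H^1$.

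M.~Costabel, A.~McIntosh and R.~Taggart \cite{CMT} answered both questions for the region above a Lipschitz graph. Their answer to the second rests on the following theorem about tent spaces. It is \cite[Theorem 1.1]{CMT} when $p=\beta=1$, and \cite[Theorem 6.11]{CMT} in general (see Remark~\ref{r:tents}). The notation is explained in Section~\ref{s:notation}.

\begin{theorem}\label{t:main}
Suppose that $0<p\leq1$, $\beta>0$ and $\Omega\subset\R^n$ is open. Every $U\in\tent^p$ with support in the tent $T_\beta(\Omega)$ can be written as $U=\sum_j\lambda_jA_j$, almost everywhere and in $\tent^p$, where
\[\sum_j|\lambda_j|^p\leq C(n,p,\beta)\norm{U}_{\tent^p}^p\]
and where, for certain balls $B_j$ of radius $r_j$,
\[\supp A_j\subset B_j\times(0,6r_j/\beta),\quad 5B_j\subset\Omega,\quad
\iint|A_j|^2\,\frac{dy\,dt}{t}=|B_j|^{1-2/p}.\]
\end{theorem}

The case $\Omega=\R^n$ is due to R.~Coifman, Y.~Meyer and E.~Stein \cite{CMS85}. They enlarge the level sets $O_k$ of the area function to open sets $O_k^*$, control $|O_k^*|$ by the Hardy--Littlewood maximal theorem, and cut up the tents over $O_k^*$ along a Whitney covering. E.~Russ \cite{R07} carried this scheme to spaces of homogeneous type, and it is also the scheme of later accounts such as \cite{SW19}. The proof in \cite{CMT} takes a Whitney covering of $O_k^*\cap\Omega$ with a subordinate partition of unity, and refers to \cite{R07} for the exhaustion of $\supp U$ and for the bound on the coefficients. For $\Omega=\R^n$ and $p=1$, M.~Kemppainen \cite{K14} replaced the Whitney covering by a Vitali selection of balls in $O_k^*$; see also \cite{AK15}. His argument, which is designed for Banach space valued functions, keeps the maximal theorem and adds a covering lemma for cones.

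The present proof selects points of $\supp U$ itself. The enlarged sets then disappear, together with the maximal theorem and the covering of their tents. The set $\Omega$ also disappears from the construction. Each atom is attached to a selected point $(y_j,t_j)$, with $B_j=B(y_j,\beta t_j/5)$, and the conclusion $5B_j\subset\Omega$ is just the hypothesis $(y_j,t_j)\in T_\beta(\Omega)$.

The devices that remain are old. Sorting by whether a level set fills half of a cube goes back at least to S.-Y.~A.~Chang and R.~Fefferman \cite{CF80}; see also \cite{FJ90}. The accompanying use of Tonelli's theorem is found in \cite{CF80,CMS85}. The selection rule is Vitali's, in the form used in \cite{K14}, and greedy selection in the upper half-space is also used by Y.~Do and C.~Thiele \cite{DT15}. Our contribution is to apply them directly to $\supp U$, where they suffice by themselves.

We prove the other principal results of \cite{CMT} as well. For Hardy spaces of exact forms \cite[Theorems 6.6 and 6.7]{CMT}, a further step can be removed. In \cite{CKS93,LM04}, the forms obtained from tent space atoms are corrected by reflection. In \cite{CMT}, they are cut into smaller pieces by a second covering and a second partition of unity. We translate the two kernels of the reproducing formula in opposite directions, after which no correction is needed. For the potential map \cite[Theorem 3.3]{CMT} the gain is more modest. We keep the operator and the algebraic identity of \cite{CMT}, and replace the study of truncated symbols by a single estimate.

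Section~\ref{s:notation} fixes notation and lists the textbook facts that we quote. Section~\ref{s:potential} treats the potential map and Section~\ref{s:reproducing} the translated reproducing formula. Theorem~\ref{t:main} is proved in Section~\ref{s:tent}, which uses only the definition of tent spaces and may be read first. Section~\ref{s:hardy} combines these results to decompose Hardy spaces.

\section{Notation and definitions}\label{s:notation}

We write $B(y,r)$ for an open ball, $cB$ for the concentric dilate of a ball $B$, and $|E|$ for Lebesgue measure. Put $f_t(x)=t^{-n}f(x/t)$ and $\tilde f(x)=f(-x)$. Sums over $j$ are finite or countable.

The cone at $x\in\R^n$ and the tent over an open set $\Omega$ are the subsets
\[\Gamma(x)=\{(y,t):|y-x|<t\},\qquad T_\beta(\Omega)=\{(y,t):B(y,\beta t)\subset\Omega\}\]
of $\R^n\times\R^+$. The first is open and the second is closed; closures are always taken in $\R^n\times\R^+$. We call $t$ the height of $(y,t)$. For a measurable function $U$ on $\R^n\times\R^+$, with values in a finite dimensional Hilbert space, set
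\[SU(x)=\Big(\iint_{\Gamma(x)}|U(y,t)|^2\,\frac{dy\,dt}{t^{n+1}}\Big)^{1/2},\qquad\norm{U}_{\tent^p}=\norm{SU}_{L^p}.\]
The tent space $\tent^p$ consists of those $U$ for which the last quantity is finite. By $\supp U$ we mean the essential support, so that $U$ vanishes almost everywhere outside it.

A \emph{special Lipschitz domain} is a set $\Omega=\{(x',x_n):x_n>g(x')\}$, where $g$ has Lipschitz constant at most $L$. The open cone $\Sigma=\{z\in\R^n:z_n>L|z'|\}$ then satisfies
\begin{equation}\label{e:cone}
\ov\Omega+\Sigma\subset\Omega.
\end{equation}

Let $\cZ$ be the closed subspace of the Schwartz class $\cS$ whose Fourier transforms vanish to infinite order at $0$, and give its dual $\cZ'$ the weak topology. For $\psi\in\cS$ and $u\in\cZ'$, convolution is given by $(\psi*u)(\varphi)=u(\tilde\psi*\varphi)$. As in \cite{CMT}, we write $\supp u\subset\ov\Omega$ when $u$ annihilates every $\varphi\in\cZ$ supported in $\R^n\setminus\ov\Omega$. The symbol $\Adot^s\subset\cZ'$ stands for a homogeneous Besov space $\dot B^s_{p,q}$ with $0<p,q\leq\infty$, or a homogeneous Triebel--Lizorkin space $\dot F^s_{p,q}$ with $0<p<\infty$ and $0<q\leq\infty$. Its elements with support in $\ov\Omega$ form the subspace $\Adot^s_{\ov\Omega}$.

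Forms take values in the exterior algebra $\Lambda=\bigoplus_\ell\Lambda^\ell$, and belong to a function space when their coefficients do. With $e_1,\dots,e_n$ the standard basis, $\contr$ the interior product and $F$ a vector field, we write
\[du=\sum_ie_i\wedge\partial_iu,\qquad F\cc u=\sum_iF_i*(e_i\contr u).\]
The relation $e_i\wedge(e_j\contr u)+e_j\contr(e_i\wedge u)=\delta_{ij}u$ gives
\begin{equation}\label{e:cartan}
d(F\cc u)+F\cc du=(\Div F)*u.
\end{equation}
We use this when $F\in\Cinf_0$ and $u$ is in $\cS'$ or $\cZ'$, and when $F$ is locally integrable and $u$ has compact support.

Three standard facts about function spaces on $\R^n$ will be quoted. None of them enters the proof of Theorem~\ref{t:main}.
\begin{enumerate}
\item[(F1)] A Fourier multiplier which is smooth away from $0$ and homogeneous of degree $0$ is bounded on $\Adot^s$. The multiplier $|\xi|^{-1}$ is bounded from $\Adot^s$ to $\Adot^{s+1}$. See \cite[Sections 5.2.2 and 5.2.3]{T83}.
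\item[(F2)] Let $0<p\leq1$. The real Hardy space $H^p$ is complete, $\norm{\cdot}_{H^p}^p$ is subadditive, and $H^p$ embeds continuously in $\cS'$. If $\psi\in\cS$, then $\norm{\psi_t*u}_\infty\lesssim t^{-n/p}\norm{u}_{H^p}$. If also $\int\psi=0$, then $U(y,t)=\psi_t*u(y)$ satisfies $\norm{U}_{\tent^p}\lesssim\norm{u}_{H^p}$. See \cite[Chapters 2 and 7]{FS82}.
\item[(F3)] Let $n/(n+1)<p\leq1$. If $a$ is supported in a closed ball $\ov B$, $\int a=0$ and $\norm{a}_2\leq|B|^{1/2-1/p}$, then $\norm{a}_{H^p}\lesssim1$. See \cite[Chapter 2]{FS82}.
\end{enumerate}

\section{The potential map above a Lipschitz graph}\label{s:potential}

Let $\Omega$ be a special Lipschitz domain. Take any $\theta\in\Cinf_0(\Sigma)$ with $\int\theta=1$; this includes the functions used in \cite{CMT}. Put $\Theta(x)=\theta(x)x$, and define
\[K^{a,b}=\int_a^b\Theta_t\,dt,\qquad Tu=\lim_{a\to0^+,\ b\to\infty}K^{a,b}\cc u.\]
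Both $\Div(\Theta_t)$ and $-\partial_t\theta_t$ are equal to $t^{-1}(n\theta+x\cdot\nabla\theta)_t$. Hence, as observed in \cite{CMT},
\begin{equation}\label{e:div}
\Div K^{a,b}=\theta_a-\theta_b.
\end{equation}

\begin{theorem}\label{t:potential}
The following statements hold for forms on $\R^n$ and every $s\in\R$.
\begin{enumerate}
\item[(i)] For each $u\in\cZ'$, the limit $Tu$ exists in $\cZ'$.
\item[(ii)] $T$ is bounded from $\Adot^s$ to $\Adot^{s+1}$.
\item[(iii)] $dTu+Tdu=u$ for each $u\in\cZ'$.
\item[(iv)] If $u\in\cZ'$ has support in $\ov\Omega$, then so has $Tu$.
\item[(v)] $T$ is bounded from $\Adot^s_{\ov\Omega}$ to $\Adot^{s+1}_{\ov\Omega}$, with the same bound as in (ii).
\end{enumerate}
\end{theorem}

In particular, each closed form $u\in\Adot^s_{\ov\Omega}$ has the potential $Tu\in\Adot^{s+1}_{\ov\Omega}$, so the de Rham complex of these spaces is exact.

\begin{proof}
Let $\psi\in\cS$. For each continuous seminorm $\nu$ on $\cS$ there is another, $\nu'$, such that
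\begin{equation}\label{e:decay}
\nu(\psi_t*\varphi)\leq(1+t^2)^{-1}\nu'(\varphi)\qquad\forall\varphi\in\cZ\quad\forall t>0.
\end{equation}
Indeed, the rapid decay of the derivatives of $\widehat\psi$ gives
\[(1+t^2)\,\big|\partial_\xi^\alpha[\widehat\psi(t\xi)]\big|\lesssim|\xi|^{-|\alpha|}+|\xi|^{-|\alpha|-2}.\]
Moreover, $\sup_{\xi\neq0}|\xi|^N|\partial^\gamma\widehat\varphi(\xi)|$ is bounded by a Schwartz seminorm of $\varphi$ for every integer $N$; for negative $N$ this is Taylor's formula. Leibniz' rule, applied to $\widehat\psi(t\xi)\widehat\varphi(\xi)$, now yields \eqref{e:decay}.

By \eqref{e:decay}, the integral $\int_0^\infty\tilde\Theta_t*\varphi\,dt$ converges in $\cZ$ and depends continuously on $\varphi\in\cZ$. This proves (i), and shows that $T$ is contraction with the Fourier multiplier
\[m(\xi)=\int_0^\infty\widehat\Theta(t\xi)\,dt.\]
Differentiation under the integral shows that $m$ is smooth away from $0$, and a change of variable shows that $|\xi|m(\xi)$ is homogeneous of degree $0$. So (F1) gives (ii).

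For (iii), take $F=K^{a,b}$ in \eqref{e:cartan} and use \eqref{e:div}. We have $\theta_a*u\to u$ as $a\to0^+$, since $(\theta_a)$ is an approximate identity on $\cS$, and $\theta_b*u\to0$ as $b\to\infty$ by \eqref{e:decay}.

If $\varphi\in\cZ$ is supported in $\R^n\setminus\ov\Omega$, then $\tilde\Theta_t*\varphi$ is supported in $\supp\varphi-t\supp\theta$, which misses $\ov\Omega$ by \eqref{e:cone}. This gives (iv), and (v) follows from (ii) and (iv).
\end{proof}

\section{A translated reproducing formula}\label{s:reproducing}

In \cite[Section 5]{CMT}, the reproducing formula of \cite{CKS93} is obtained from the identity $\phi*(2x\phi)=x(\phi*\phi)$, with both factors supported in a cone. A convolution is unchanged when its factors are translated in opposite directions. We use this freedom to put one factor in a very small ball about the origin, where it will hardly enlarge the support of an atom.

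Write $e=e_n$ and fix $\beta=1/(2+2L)$, so that $B(e,2\beta)\subset\Sigma$. Choose an even function $\rho\in\Cinf_0(B(0,\beta/24))$ with $\int\rho=1$, and set
\[\phi=\rho+\tfrac12\partial_n\rho,\qquad\Psi(x)=(2x-e)\,\phi(x-e),\qquad\theta(x)=(\phi*\phi)(x-e).\]
Then $\int\phi=1$ and $\int2z\phi(z)\,dz=-e$. Consequently $\int\Psi=0$, and $\theta$ is admissible in Section~\ref{s:potential}.

\begin{proposition}\label{p:reproducing}
Suppose that $0<p\leq1$, and that $\Omega$ is a special Lipschitz domain or $\R^n$. Let $u\in H^p$ be a form with $du=0$ and $\supp u\subset\ov\Omega$, and put $U(\cdot,t)=\Psi_t\cc u$. Then $\norm{U}_{\tent^p}\lesssim\norm{u}_{H^p}$, $\supp U\subset T_\beta(\Omega)$, and
\begin{equation}\label{e:reproducing}
u=\lim_{N\to\infty}d\int_{1/N}^N\phi_t*U(\cdot,t)\,dt\qquad\text{in }\cS'.
\end{equation}
\end{proposition}

When $\Omega=\R^n$ we take $L=0$, here and in Section~\ref{s:hardy}.

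\begin{proof}
The norm bound is contained in (F2). If $U(y,t)\neq0$, then $y\in\ov\Omega+tB(e,\beta)$, and so $B(y,\beta t)\subset\ov\Omega+\Sigma\subset\Omega$. This proves the statement about supports. Next,
\[\phi*\Psi(x)=\int(2z+e)\,\phi(z)\,\phi(x-e-z)\,dz.\]
The substitution $z\mapsto x-e-z$ replaces $2z+e$ by $2x-e-2z$, and averaging the two expressions gives $\phi*\Psi=\Theta$. The integral in \eqref{e:reproducing} is therefore $K^{1/N,N}\cc u$. By \eqref{e:cartan} and \eqref{e:div}, its exterior derivative is $\theta_{1/N}*u-\theta_N*u$. The first term tends to $u$, and the second tends to $0$ uniformly by (F2).
\end{proof}

\section{Atomic decomposition of tent spaces}\label{s:tent}

Theorem~\ref{t:main} is a consequence of the following statement, in which no open set appears.

\begin{theorem}\label{t:partition}
Suppose that $0<p\leq1$, $\beta>0$ and $U\in\tent^p$. There are a countable partition of $\supp U$ into Borel sets $P_j$ and points $(y_j,t_j)\in P_j$ such that, with
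\[B_j=B(y_j,\beta t_j/5),\qquad\lambda_j=|B_j|^{1/p-1/2}\Big(\iint_{P_j}|U|^2\,\frac{dy\,dt}{t}\Big)^{1/2},\]
we have $\ov{P_j}\subset B_j\times(0,6t_j/5)$ and $\sum_j\lambda_j^p\leq C(n,p,\beta)\norm{U}_{\tent^p}^p$.
\end{theorem}

\begin{proof}
Let $\varepsilon=\min\{1,\beta/20\}$, and attach to each point $w=(y,t)$ the ball $D_w=B(y,\varepsilon t)$. Thus $w\in\Gamma(x)$ whenever $x\in D_w$. For $k\in\Z$, let $O_k=\{SU>2^k\}$. Summing a geometric series under the integral gives
\begin{equation}\label{e:levels}
\sum_k2^{kp}|O_k|\lesssim\norm{U}_{\tent^p}^p.
\end{equation}

First we sort the points $w$ of $\supp U$. If $x\in D_w$, then $\Gamma(x)$ is a neighbourhood of $w$, and so $SU(x)>0$. Hence $|D_w\cap O_k|$ tends to $|D_w|$ as $k\to-\infty$, while it tends to $0$ as $k\to\infty$. Place $w$ in the class $E_k$, where $k$ is the largest integer for which $|D_w\cap O_k|>\frac12|D_w|$. These classes partition $\supp U$, and are Borel sets because $|D_w\cap O_k|$ is continuous in $w$. For $w\in E_k$,
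\begin{equation}\label{e:half}
|D_w|\leq2|D_w\cap O_k|\qquad\text{and}\qquad|D_w|\leq2|D_w\setminus O_{k+1}|.
\end{equation}

Second, we fix $k$ and partition $E_k$. Heights in $E_k$ are bounded, since $|D_w|\leq2|O_k|$. Start with $R_1=E_k$. As long as $R_j$ is nonempty, choose $w_j=(y_j,t_j)\in R_j$ such that all heights in $R_j$ are at most $\frac76t_j$, and put
\[P_j=\{w\in R_j:D_w\cap D_{w_j}\neq\emptyset\},\qquad R_{j+1}=R_j\setminus P_j.\]
The balls $D_{w_j}$ are disjoint, so the first inequality in \eqref{e:half} gives
\begin{equation}\label{e:packing}
\sum_j|B_j|\lesssim\sum_j|D_{w_j}|\leq2|O_k|.
\end{equation}
In particular, either the process stops or $t_j\to0$. In both cases no point remains in every $R_j$, so the sets $P_j$ partition $E_k$. If $w=(y,t)\in P_j$, then $t\leq\frac76t_j$ and
\[D_w\subset B(y_j,\varepsilon t_j+2\varepsilon t)\subset\tfrac{10}3D_{w_j}.\]
Since $4D_{w_j}\subset B_j$, it follows that $D_w\subset B_j$ and $\ov{P_j}\subset B_j\times(0,6t_j/5)$.

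Finally, the second inequality in \eqref{e:half} and Tonelli's theorem give
\begin{align*}
\iint_{P_j}|U|^2\,\frac{dy\,dt}{t}
&\lesssim\iint_{P_j}|D_{(y,t)}\setminus O_{k+1}|\,|U|^2\,\frac{dy\,dt}{t^{n+1}}\\
&\leq\int_{B_j\setminus O_{k+1}}(SU)^2\,dx\ \leq\ 4^{k+1}|B_j|.
\end{align*}
Thus $\lambda_j^p\lesssim2^{kp}|B_j|$. Sum over $j$ using \eqref{e:packing}, sum over $k$ using \eqref{e:levels}, and list the pieces of all the classes in one sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Discard the indices with $\lambda_j=0$, and put $A_j=\lambda_j^{-1}\mathbf 1_{P_j}U$. These functions have the stated supports and norms, because $6t_j/5=6r_j/\beta$. The series $\sum_j\lambda_jA_j$ converges to $U$ almost everywhere, and in $\tent^p$ by dominated convergence. Since $(y_j,t_j)\in\supp U\subset T_\beta(\Omega)$, we have $5B_j=B(y_j,\beta t_j)\subset\Omega$.
\end{proof}

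\begin{remark}\label{r:tents}
In \cite[Theorem 6.11]{CMT}, each atom is normalised by a ball whose tent contains its support. To obtain that formulation, put $c_\beta=\beta/(\beta+6)$ and $B_j'=c_\beta^{-1}B_j$. Then $B_j\times(0,6r_j/\beta)\subset T_1(B_j')$ and $5c_\beta B_j'\subset\Omega$. It remains only to multiply $A_j$, and divide $\lambda_j$, by $c_\beta^{n(1/p-1/2)}$.
\end{remark}

\section{Atomic decomposition of Hardy spaces of exact forms}\label{s:hardy}

Throughout this section, $1\leq\ell\leq n$, $n/(n+1)<p\leq1$, and $\Omega$ is either a special Lipschitz domain or $\R^n$. The number $\beta$ and the functions $\phi$, $\Psi$ and $\theta$ are those of Section~\ref{s:reproducing}. The definitions are taken from \cite{LM04,CMT}.

\begin{definition}
The space $H^p_{z,d}(\ov\Omega,\Lambda^\ell)$ consists of the $\ell$-forms $u\in H^p$ which equal $dv$ for some $v\in\cS'$ supported in $\ov\Omega$. An \emph{exact atom} is an $\ell$-form $a=db$ such that, for some ball $B$,
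\[b\in L^2,\qquad\supp b\subset\ov B,\qquad\norm{a}_2\leq|B|^{1/2-1/p},\qquad4B\subset\Omega.\]
\end{definition}

When $\Omega=\R^n$, these are the space $H^p_d(\R^n,\Lambda^\ell)$ of \cite{CMT} and its atoms.

\begin{theorem}\label{t:hardy}
The following statements hold, with constants depending only on $n$, $p$ and $L$.
\begin{enumerate}
\item[(i)] If the $a_j$ are exact atoms and $\sum_j|\lambda_j|^p<\infty$, then $\sum_j\lambda_ja_j$ converges in $H^p$. Its sum $u$ lies in $H^p_{z,d}(\ov\Omega,\Lambda^\ell)$, and $\norm{u}_{H^p}^p\lesssim\sum_j|\lambda_j|^p$.
\item[(ii)] Every $u\in H^p_{z,d}(\ov\Omega,\Lambda^\ell)$ is such a sum, with $\sum_j|\lambda_j|^p\lesssim\norm{u}_{H^p}^p$.
\end{enumerate}
\end{theorem}

\begin{proof}
An exact atom $a$ has integral zero. If its ball has radius $r$, then $\norm{a}_1\lesssim r^{n-n/p}$, where $-1<n-n/p\leq0$. So for every bounded Lipschitz function $f$,
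\begin{equation}\label{e:pairing}
\Big|\int af\Big|\lesssim r^{n-n/p}\min\{\norm{f}_\infty,\,r\norm{\nabla f}_\infty\}\leq\norm{f}_\infty+\norm{\nabla f}_\infty.
\end{equation}

We begin with Part (i). The convergence and the norm bound follow from (F2) and (F3), so we need only find a tempered potential supported in $\ov\Omega$. Let $K=\int_0^\infty\Theta_t\,dt$. Since $\theta$ has compact support, there is $c>0$ such that
\[\int_0^\infty|\Theta_t(x)|\,dt\lesssim\int_{c|x|}^\infty|x|\,t^{-n-1}\,dt\lesssim|x|^{1-n}.\]
Hence $K\in L^1+L^\infty$, and $\Div K$ is the Dirac mass at $0$, by \eqref{e:div} and dominated convergence. The form $v_j=K\cc a_j$ satisfies $dv_j=a_j$ by \eqref{e:cartan}, and is supported in $\ov\Omega$ because $K$ vanishes outside $\Sigma$. For $\varphi\in\cS$, the function $\tilde K*\varphi$ and its gradient are bounded by a Schwartz seminorm of $\varphi$. By \eqref{e:pairing}, so are the pairings of the $v_j$ with $\varphi$, uniformly in $j$. As $\sum_j|\lambda_j|<\infty$, the series $\sum_j\lambda_jv_j$ converges in $\cS'$ to the required potential.

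We turn to Part (ii). Since $du=0$ and $\supp u\subset\ov\Omega$, Proposition~\ref{p:reproducing} and Theorem~\ref{t:main} give $U=\sum_j\lambda_jA_j$ with $\sum_j\lambda_j^p\lesssim\norm{u}_{H^p}^p$. Put
\[b_j=\int_0^{6r_j/\beta}\phi_t*A_j(\cdot,t)\,dt,\qquad a_j=db_j.\]
The integral converges in $L^2$ by the Cauchy--Schwarz inequality. For these values of $t$, the function $\phi_t$ is supported in $B(0,r_j/4)$. Therefore $b_j$ is supported in the closure of $\frac54B_j$, and the fourfold dilate of this ball is $5B_j\subset\Omega$. Taking Fourier transforms in $y$, we also have
\[|\widehat{a_j}(\xi)|^2\leq\int_0^\infty|t\xi|^2|\widehat\phi(t\xi)|^2\,\frac{dt}t\ \int_0^\infty|\widehat{A_j}(\xi,t)|^2\,\frac{dt}t.\]
The first factor is bounded in $\xi$, so Plancherel's theorem gives $\norm{a_j}_2\lesssim|B_j|^{1/2-1/p}$. Thus each $a_j$ is a fixed multiple of an exact atom.

To identify the sum, define $a_j^N$ in the same way from the restriction of $A_j$ to $1/N<t<N$. The argument just given shows that $a_j^N$ is the same fixed multiple of an exact atom, and that $a_j^N\to a_j$ in $L^2$. In the sense of distributions,
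\[d\int_{1/N}^N\phi_t*U(\cdot,t)\,dt=\sum_j\lambda_ja_j^N.\]
Indeed, pairing the left side with a function in $\Cinf_0$ amounts to integrating $U$ against a bounded function over a compact subset of $\R^n\times\R^+$, and this integral is the sum of the integrals over the sets $P_j$. Let $N\to\infty$. The left side tends to $u$ by \eqref{e:reproducing}. The right side tends to $\sum_j\lambda_ja_j$ by \eqref{e:pairing} and dominated convergence for series. Hence $u=\sum_j\lambda_ja_j$, and by Part (i) the series converges in $H^p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK15} A.~Amenta and M.~Kemppainen, \emph{Non-uniformly local tent spaces}, Publ. Mat. \textbf{59} (2015), 245--270; arXiv:1309.5758.

\bibitem{B79} M.~E.~Bogovski\u{\i}, \emph{Solution of the first boundary value problem for an equation of continuity of an incompressible medium}, Dokl. Akad. Nauk SSSR \textbf{248} (1979), 1037--1040.

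\bibitem{CKS93} D.-C.~Chang, S.~G.~Krantz and E.~M.~Stein, \emph{$H^p$ theory on a smooth domain in $\R^N$ and elliptic boundary value problems}, J. Funct. Anal. \textbf{114} (1993), 286--347.

\bibitem{CF80} S.-Y.~A.~Chang and R.~Fefferman, \emph{A continuous version of duality of $H^1$ with BMO on the bidisc}, Ann. of Math. (2) \textbf{112} (1980), 179--201.

\bibitem{CMS85} R.~R.~Coifman, Y.~Meyer and E.~M.~Stein, \emph{Some new function spaces and their applications to harmonic analysis}, J. Funct. Anal. \textbf{62} (1985), 304--335.

\bibitem{CM10} M.~Costabel and A.~McIntosh, \emph{On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. \textbf{265} (2010), 297--320.

\bibitem{CMT} M.~Costabel, A.~McIntosh and R.~J.~Taggart, \emph{Potential maps, Hardy spaces, and tent spaces on special Lipschitz domains}, Publ. Mat. \textbf{57} (2013), 295--331; arXiv:1006.0562. Numbering refers to the version of 20 February 2012.

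\bibitem{DT15} Y.~Do and C.~Thiele, \emph{$L^p$ theory for outer measures and two themes of Lennart Carleson united}, Bull. Amer. Math. Soc. \textbf{52} (2015), 249--296; arXiv:1309.0945.

\bibitem{FS82} G.~B.~Folland and E.~M.~Stein, \emph{Hardy spaces on homogeneous groups}, Mathematical Notes 28, Princeton University Press, 1982.

\bibitem{FJ90} M.~Frazier and B.~Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. \textbf{93} (1990), 34--170.

\bibitem{K14} M.~Kemppainen, \emph{The vector-valued tent spaces $T^1$ and $T^\infty$}, J. Aust. Math. Soc. \textbf{97} (2014), 107--126; arXiv:1105.0261.

\bibitem{LM04} Z.~Lou and A.~McIntosh, \emph{Hardy spaces of exact forms on Lipschitz domains in $\R^N$}, Indiana Univ. Math. J. \textbf{53} (2004), 583--611.

\bibitem{R07} E.~Russ, \emph{The atomic decomposition for tent spaces on spaces of homogeneous type}, Proc. Centre Math. Appl. Austral. Nat. Univ. \textbf{42} (2007), 125--135.

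\bibitem{SW19} L.~Song and L.~Wu, \emph{A $q$-atomic decomposition of weighted tent spaces on spaces of homogeneous type and its application}, arXiv:1911.00754.

\bibitem{T83} H.~Triebel, \emph{Theory of function spaces}, Monographs in Mathematics 78, Birkh\"auser, Basel, 1983.

\end{thebibliography}

\end{document}
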